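# Testing Any Hypothesis About the Signs of Many Parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** We test an arbitrary hypothesis about the signs of $K$ parameters, that is, any union of orthants, using normal estimators. The required multiplicity correction is governed by one integer $m$: the largest size of a minimal set of estimates that must be set to zero to satisfy the null. With independent estimators, the least favorable distribution is exactly that of $m$ one-sided tests, whatever $K$ and however nonconvex the null. With any correlation matrix whose eigenvalues are at least $\lambda\ge 0$, a simple test with critical value $c$ has size at most $m\{\Phi(-c)+\Phi(-c/\sqrt{1-\lambda})\}$. This bound is free of $K$, and its $\lambda=0$ version extends to non-normal sample means in high dimension. Under independence, we also characterize the hypotheses that admit a best monotonic test, an admissible likelihood ratio test, or a nontrivial unbiased test. Sign congruence of two parameters is a special case with $m=1$.

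## 1. Introduction

Many empirical conclusions are statements about signs. A treatment helps some groups and harms others. A dynamic response changes direction more than once. The effect transmitted along a chain of mediators is positive. Pairwise preferences contain a cycle. In each case the null hypothesis is a union of orthants. It is usually not convex, so the standard theory of inequality testing does not say which critical value to use.

Miller, Molinari, and Stoye (2025, henceforth MMS) study the first nonconvex case, $H_0:\mu_1\mu_2\ge0$. They recommend the test of Russek-Cohen and Simon (1993), which rejects when the estimates have opposite signs and both are significant. If the estimators are not negatively correlated, the one-sided critical value needs no adjustment and the test is the best monotonic one. Numerically, the adjustment stays negligible until the correlation is strongly negative. MMS attribute this simplicity to having only two parameters.

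We show that it extends to every hypothesis about signs. Call a set of estimates a *repair* if setting them to zero produces a point of the null. Let $m$ be the largest size of a repair that contains no smaller one. Our main result, Theorem 2.1, says that $m$ is the effective number of tests:

- Under independence, the size of the likelihood ratio test, and of the test that zeroes insignificant estimates, is exactly that of testing $m$ inequalities.
- Under arbitrary correlation, a Bonferroni correction for $m$ two-sided tests is valid for the latter test.
- If the correlation matrix is nonsingular, a correction for $m$ one-sided tests is exact up to an explicit term of smaller order as the level goes to zero.

None of these statements involves $K$ or the number of orthants in the null.

The exact results that we know treat one family of hypotheses at a time. A single orthant goes back to Kudô (1963). Gail and Simon (1985) and Piantadosi and Gail (1993) handle a common sign for $K$ independent estimators. Kim (2026) allows correlation in that problem for fixed $K$. Her least favorable critical values require numerical optimization in general, and she gives a formula for the max statistic under nonnegative correlations. Benjamini and Heller (2008) treat partial conjunctions. Iverson and Falmagne (1985) test transitivity of choice, and Toyoda (2026) tests its negation. The general-purpose method is the intersection–union principle (Berger, 1982), which tests each orthant separately and so corrects for $K$ inequalities. To our knowledge, neither the exact formula for arbitrary unions of orthants nor the dimension-free bound under correlation has appeared before.

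Section 2 gives the test, its size, and a feasible version. Section 3 asks when it can be improved. Section 4 allows equality restrictions and several hypotheses, and Section 5 gives applications. All proofs are in the appendix.

## 2. The Testing Procedure

### 2.1 The Problem and Its Repair Number

Dividing by standard errors does not change signs, so we work with the vector $X$ of $t$-ratios.

**Assumption 1.** $X\sim\mathcal N(\mu,R)$ in $\mathbb R^K$, where $R$ is a possibly singular correlation matrix. All eigenvalues of $R$ are at least $\lambda\in[0,1]$.

The choice $\lambda=0$ is always available and requires no knowledge of $R$.

For $s\in\{-1,1\}^K$, let $O_s=\{\mu:s_i\mu_i\ge0\text{ for all }i\}$. A *sign hypothesis* is a set

$$H=\bigcup_{s\in S}O_s,\qquad \emptyset\ne S\subsetneq\{-1,1\}^K .$$

For $V\subseteq[K]=\{1,\dots,K\}$, write $x_V$ for the subvector of $x$ indexed by $V$. Write $x^V$ for $x$ with those coordinates set to zero.

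**Definition 2.1.** A set $V$ is a *repair* of $x$ if $x^V\in H$. It is *minimal* if no proper subset is a repair. The *repair number* $m=m(H)$ is the largest size of a minimal repair of any $x\in\mathbb R^K$.

Minimal repairs correspond to the diagnoses of Reiter (1987), also known as minimal correction sets. Always $1\le m\le K$. A single orthant has $m=K$. The hypothesis $\mu_1\cdots\mu_K\ge0$ has $m=1$, because zeroing any one estimate repairs it.

Every sign hypothesis has the following property:

$$\text{if }x\in H\text{ and each }y_i\text{ is zero or has the sign of }x_i,\text{ then }y\in H.\tag{P}$$

For $q\in[1,\infty]$, the test statistic is

$$T_q(x)=\min_{\nu\in H}\|x-\nu\|_q=\min\{\|x_V\|_q: V\text{ is a repair of }x\}.\tag{2.1}$$

The two expressions agree because, for $\nu\in H$, the set $\{i:x_i\nu_i\le0\}$ is a repair by (P). When $R=I$, $T_2^2$ is the likelihood ratio statistic. The event $T_\infty(X)>c$ has a simple description: after every estimate with $|X_i|\le c$ is set to zero, the resulting vector is still outside $H$.

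Although only $m$ estimates ever need repair, the data determine which ones. All $K$ estimates can contribute to a false rejection, so there is no fixed set of $m$ coordinates to which a union bound applies. Moreover, the rejection probability need not be monotone in $\mu$, and the origin need not be least favorable.

### 2.2 The Test and Its Size

Throughout, $\alpha\in(0,1/2)$, $a^+=\max\{a,0\}$, and $Z_1,Z_2,\dots$ are independent standard normal. We read $\Phi(-c/\sqrt{1-\lambda})$ as zero when $\lambda=1$.

**Definition 2.2 (Recommended test).** Reject $H$ if $T_\infty(X)>c_\alpha$, where:

1. If $R=I$, then $c_\alpha=\Phi^{-1}((1-\alpha)^{1/m})$.
2. Otherwise, $c_\alpha$ solves $m\{\Phi(-c_\alpha)+\Phi(-c_\alpha/\sqrt{1-\lambda})\}=\alpha$.

**Theorem 2.1.** *Let Assumption 1 hold, let $H$ be any sign hypothesis with repair number $m$, and let $c>0$.*

*(i) If $R=I$, then for every $q\in[1,\infty]$,*

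$$\sup_{\mu\in H}\Pr\nolimits_\mu\{T_q(X)>c\}=\Pr\{\|(Z_1^+,\dots,Z_m^+)\|_q>c\}.\tag{2.2}$$

*The right side equals $1-\Phi(c)^m$ for $q=\infty$, and $2^{-m}\sum_{j=1}^m\binom mj\Pr(\chi_j^2>c^2)$ for $q=2$.*

*(ii) For every $R$,*

$$\sup_{\mu\in H}\Pr\nolimits_\mu\{T_\infty(X)>c\}\le m\Big\{\Phi(-c)+\Phi\Big(\frac{-c}{\sqrt{1-\lambda}}\Big)\Big\},\tag{2.3}$$

*and the same supremum is at least $m\Phi(-c)-\binom m2\Phi\big(-c\sqrt{2/(2-\lambda)}\big)$.*

For fixed $m$ and $\lambda>0$, the size is therefore $m\Phi(-c)(1+o(1))$ as $c\to\infty$, uniformly over $K$, $H$, and $R$. For two parameters with correlation $\rho$, (2.3) reads $\Phi(-c)+\Phi(-c/\sqrt{|\rho|})$. This gives an analytic reason why the one-sided critical value is nearly valid at moderate correlations, as MMS found numerically.

**Table 1.** Critical values $c_\alpha$ at $\alpha=.05$, rounded to two decimals.

| | $m=1$ | $m=2$ | $m=5$ | $m=10$ |
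|---|---|---|---|---|
| Independent (exact) | 1.64 | 1.95 | 2.32 | 2.57 |
| $\lambda=1/2$ | 1.72 | 2.00 | 2.34 | 2.58 |
| Any correlation | 1.96 | 2.24 | 2.58 | 2.81 |

The proof combines two arguments.

Under independence, each estimate is a mixture of one that has the correct sign and one whose sign is a fair coin. We reveal the coins in turn and follow them whenever the null allows it. The null can force our choice at most $m$ times, and each time the coin agrees with probability one half.

Under correlation, we move from $\mu$ to $X$ in small independent steps while maintaining a minimal repair. A coordinate enters the repair only as it crosses zero. Hence $m$ counters, each a martingale, suffice to bound the coordinates currently in the repair.

Adding the independent part of the noise first, and the remainder second, yields (2.3).

The next result shows that the factor of two at $\lambda=0$ is needed, and that normal marginals alone are not enough.

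**Proposition 2.1.** *Fix $c>0$.*

*(i) For each $m$, there are $H$ with repair number $m$ and $R$ such that the size of the test $T_\infty>c$ is at least $1-(1-2\Phi(-c))^m$.*

*(ii) If only $X_i\sim\mathcal N(\mu_i,1)$ is assumed for each $i$, the size can be arbitrarily close to one even when $m=1$.*

Theorem 2.1(i) also has a finite-sample version with estimated variances. Its upper bound uses only that the density of $X_i$, divided by the standard normal density, is monotone in the direction given by the sign of the parameter. It therefore applies to independent Student statistics after each is transformed to be standard normal at parameter value zero.

### 2.3 A Feasible Test

The argument for correlated estimators works directly on partial sums. It needs no joint normal approximation, so $K$ can be very large.

**Assumption 2.** $Y_1,\dots,Y_n$ are i.i.d. in $\mathbb R^K$ with mean $\theta$ and coordinate variances $\sigma_i^2>0$. For a fixed $B$, $|Y_{ti}-\theta_i|\le B\sigma_i$ for all $t$ and $i$.

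Let $\hat X_i=\sqrt n\,\bar Y_i/\hat\sigma_i$, where $\hat\sigma_i$ is the sample standard deviation. The dimension and the hypothesis may vary with $n$.

**Proposition 2.2.** *If $\log^2(2m)\log(2K)=o(n)$, then*

$$\limsup_{n\to\infty}\ \sup\ \Pr\Big\{T_\infty(\hat X)>\Phi^{-1}\Big(1-\frac{\alpha}{2m}\Big)\Big\}\le\alpha,$$

*where the supremum is over all distributions satisfying Assumption 2 with $\theta\in H$. If the $\sigma_i$ are known and used in place of $\hat\sigma_i$, the condition $\log^3(2m)=o(n)$ suffices, with no restriction on $K$.*

## 3. When Is There a Better Test?

For two parameters, MMS show that their test is best among monotonic tests, but that an unappealing unbiased test has more power. Under independence, we can say exactly how far these findings extend.

Following Kaplan (2015) and MMS, a nonrandomized test is *monotonic* if increasing the absolute values of the estimates, with their signs fixed, never turns a rejection into a nonrejection. A level-$\alpha$ test is *$\alpha$-admissible* if no level-$\alpha$ test, randomized or not, has at least as much power everywhere outside $H$ and more power somewhere. Let $\varphi_q$ be the test based on $T_q$ with the exact critical value from (2.2).

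**Theorem 3.1.** *Let $R=I$ and let $H$ be any sign hypothesis.*

*(i) A uniformly most powerful test among monotonic level-$\alpha$ tests exists if and only if $m=1$. In that case the recommended test is one.*

*(ii) For $q\in\{2,\infty\}$, the test $\varphi_q$ is $\alpha$-admissible if and only if $H$ is convex.*

*(iii) An unbiased level-$\alpha$ test with nonconstant power exists if and only if $H=\{\mu:\kappa\prod_{i\in J}\mu_i\ge0\}$ for some nonempty $J\subseteq[K]$ and $\kappa\in\{-1,1\}$.*

Part (i) extends the results of Laska and Meisner (1989), Kaplan (2015), and MMS, and adds a converse.

Part (ii) shows that the improvements found by Berger (1989) and Zelterman (1990) in particular problems exist for every nonconvex sign hypothesis. The improvement that we construct rejects near the origin, so the objections of Perlman and Wu (1999) apply and we do not propose using it.

Part (iii) rests on an analyticity argument of Lehmann (1952). It shows that the unbiased test in MMS exists because their null concerns the sign of a product.

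## 4. Equalities and Several Hypotheses

Call $H\subsetneq\mathbb R^K$ a *generalized sign hypothesis* if it is nonempty and satisfies (P). This allows equality restrictions, such as $\mu_1\mu_2=0$. Definition 2.1 and equation (2.1) apply unchanged. Since $R$ may be singular, the coordinates may be any finite list of linear contrasts.

**Proposition 4.1.** *Let Assumption 1 hold and let $c>0$.*

*(i) For a generalized sign hypothesis, the test $T_\infty>c$ has size at most $2m\Phi(-c)$.*

*(ii) Suppose generalized sign hypotheses $H_1,\dots,H_L$ are each tested in this way, and put*

$$M=\max_{x\in\mathbb R^K}\sum_{l:\,x\notin H_l}m(H_l).$$

*Then the probability of rejecting any true hypothesis is at most $2M\Phi(-c)$.*

Shaffer (1986) reduces the Bonferroni factor by counting the nulls that can hold together. Part (ii) counts the alternatives that can hold together. For mutually exclusive claims, $M$ is the largest individual repair number, however many claims there are.

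The case $M=1$ includes the known result that unadjusted two-sided comparisons suffice to verify which of several means is largest (Gutmann and Maymin, 1987; Sood, 2025). Those alternatives are convex, whereas ours need not be.

## 5. Applications

Table 2 lists repair numbers, which are verified in Appendix B. Each null is understood to be closed. With Theorem 2.1, each row gives exact critical values under independence and valid ones under correlation.

**Table 2.** Repair numbers.

| | Null hypothesis | $m$ |
|---|---|---|
| 1 | At most $r<K$ parameters are negative | $K-r$ |
| 2 | The sequence $\mu_1,\dots,\mu_K$ changes sign at most $r\le K-2$ times | $K-r-1$ |
| 3 | $\mu_1\cdots\mu_K\ge0$ | $1$ |
| 4 | The $K\ge p$ edges of a connected graph on $p$ nodes have signs of the form $t_ut_v$, with $t\in\{-1,1\}^p$ | $K-p+1$ |
| 5 | The $\binom p2$ pairwise margins among $p\ge3$ options are transitive | $\binom{p-1}2$ |
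| 6 | The same margins contain a cycle | $2$ |

Row 2 with $r=0$ recovers Gail and Simon (1985) and Piantadosi and Gail (1993). With $r=1$, it tests whether two curves, evaluated on a grid, cross at most once.

Row 4 is the hypothesis of structural balance. It asks whether variables can be reoriented so that all the listed associations are nonnegative. Each of the $p-1$ free signs removes one degree of freedom, as an estimated parameter does in a test of overidentification.

Row 6 agrees with the least favorable configuration used by Toyoda (2026), which has two tied pairs.

As a numerical illustration, MMS revisit a mediation analysis in which the larger two-sided $p$-value is $.030$ and the estimators have correlation $.219$. The null is that the product is nonpositive. Reversing one sign turns this into sign congruence with correlation $-.219$, a case that MMS calibrate numerically. Treating the correlation as known, (2.3) at $c=2.17$ shows that the $p$-value exceeds $.015$ by less than $2\times10^{-6}$.

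## 6. Conclusion

The multiplicity correction for a hypothesis about signs is set by its repair number. The answer is exact under independence. Under correlation, the union bound for $m$ one-sided tests is exceeded by at most a factor of two, in any dimension.

Our bound is not exact for a given $R\ne I$, and Section 3 assumes independence. When $K$ is small and $R$ is known, numerical calibration as in Kim (2026) gives smaller critical values. When $2m>K$ and $\lambda$ is small, the Bonferroni correction for $K$ one-sided tests can also be smaller. Finally, when $m$ is large and many signs are obvious from the data, a two-step procedure may have more power.

## Appendix A. Proofs

We begin with four lemmas. Call $(s,F)$, with $s\in S$ and $F\subseteq[K]$, a *corner* if $s$ is the only member of $S$ that agrees with $s$ outside $F$.

**Lemma A.1.** *The repair number is the largest $|F|$ over all corners. Given a corner $(s,F)$ and $z\in\mathbb R^K$, let $x(L)$ have coordinates $z_i$ for $i\in F$ and $z_i+Ls_i$ for $i\notin F$. Then, for all large $L$,*

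$$T_q(x(L))=\big\|\big((-s_iz_i)^+\big)_{i\in F}\big\|_q .$$

*Proof.* Let $(s,F)$ be a corner and suppose $s_ix_i>0$ for all $i\notin F$. A set $V\subseteq F$ repairs $x$ exactly when $x^V\in O_s$, that is, when $V\supseteq\{i\in F:s_ix_i<0\}$.

Taking $x$ to be $s$ with its signs reversed on $F$ shows that $F$ is a minimal repair, so $|F|\le m$. Taking $x=x(L)$ gives the formula, because any repair not contained in $F$ has norm at least $L-\|z\|_\infty$.

Conversely, let $V$ be a minimal repair of $x$, with $x^V\in O_s$ and $s\in S$. Suppose $s'\in S$ agrees with $s$ outside $V$ and differs from it at $i\in V$. Then one of $O_s$ and $O_{s'}$ contains $x^{V\setminus\{i\}}$, contradicting minimality. So $(s,V)$ is a corner. ∎

The next proof uses the mixture behind reflection coupling, followed by a coordinate-by-coordinate scan similar to those in shattering arguments (Anstee, Rónyai, and Sali, 2002).

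**Lemma A.2.** *Let $X\sim\mathcal N(\mu,I)$ with $\mu\in H$. On a suitable probability space there are $Z\sim\mathcal N(0,I_K)$, a random set $E\subseteq[K]$, and a random repair $V$ of $X$ with $|V|\le m$ such that:*

*(a) $Z$ is independent of $\mathcal G=\sigma(E,(X_i)_{i\notin E})$. For $i\in E$, $X_i$ has the sign of $Z_i$ and $|X_i|\le|Z_i|$.*

*(b) For every symmetric, coordinatewise nondecreasing $g:[0,\infty)^m\to[0,\infty)$,*

$$\mathbb E[g(|X_V|)\mid\mathcal G]\le\mathbb E\,g(Z_1^+,\dots,Z_m^+),$$

*where $|X_V|$ lists the $|X_i|$, $i\in V$, padded with zeros to length $m$.*

*Proof.* After reflecting coordinates, assume $\mu\ge0$ and $(1,\dots,1)\in S$. The density of $X_i$ is $\phi(x)\ell_i(x)$, where $\phi$ is the standard normal density and $\ell_i$ is nondecreasing. Write it as

$$\phi(x)\ell_i(-|x|)+\phi(x)\{\ell_i(x)-\ell_i(-x)\}\mathbf 1\{x>0\}.$$

Both terms are nonnegative. Draw each $X_i$ independently from this two-component mixture, and let $E$ be the set of coordinates drawn from the first component. Coordinates outside $E$ are positive.

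The first component is symmetric. Its absolute value has a nonincreasing density ratio with respect to the half-normal law, so it is stochastically smaller than $|Z_i|$. The quantile coupling gives (a).

Now start with the nonempty set $S'=\{s\in S:s_i=1\text{ for }i\notin E\}$ and visit the coordinates $i\in E$ in increasing order.

- If the current members of $S'$ take both signs at $i$, call $i$ *free* and discard those with $s_i\ne\operatorname{sgn}Z_i$.
- Otherwise call $i$ *forced* and discard nothing.

At the end, $S'$ has a single member $s^*$. Let $F$ be the set of forced coordinates. Any $s\in S$ that agrees with $s^*$ outside $F$ starts in $S'$ and is never discarded, so it equals $s^*$. Thus $(s^*,F)$ is a corner, and $|F|\le m$ by Lemma A.1.

Put $V=\{i\in F:s_i^*X_i<0\}$. Then $X^V\in O_{s^*}$, so $V$ is a repair.

Given $\mathcal G$, a possible outcome $(s^*,F)$ of the scan occurs exactly when $\operatorname{sgn}Z_i=s_i^*$ for all $i\in E\setminus F$. Hence, given $\mathcal G$ and the outcome, the variables $-s_i^*Z_i$, $i\in F$, are independent standard normal. Since $|X_i|\le(-s_i^*Z_i)^+$ for $i\in V$, (b) follows. ∎

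The next lemma is deterministic. Its sign-switching device is a discrete form of the usual representation of reflected Brownian motion.

**Lemma A.3.** *Let $H$ be a generalized sign hypothesis. Let $x_k=x_0+\xi_1+\dots+\xi_k$ for $k\le n$, and put $\delta=\max_{k,i}|\xi_{ki}|$. Let $V_0$ be a repair of $x_0$ with $|V_0|\le m$. Let $N_{10},\dots,N_{m0}$ list the $|x_{0i}|$, $i\in V_0$, padded with zeros.*

*There are indices $I_{jk}\in[K]$ and signs $e_{jk}\in\{-1,1\}$, depending only on $(x_0,V_0,\xi_1,\dots,\xi_{k-1})$, such that the counters*

$$N_{jk}=N_{j,k-1}+e_{jk}\,\xi_{k,I_{jk}},\qquad j=1,\dots,m,$$

*satisfy $T_\infty(x_n)\le\delta+\max_j|N_{jn}|$.*

*Proof.* Set $\operatorname{sgn}0=1$, and make all choices below by a fixed rule. We construct repairs $V_k$ of $x_k$ and assign distinct counters to their members so that

$$|x_{ki}|\le\delta+|N_{jk}|\quad\text{whenever counter }j\text{ is assigned to }i\in V_k.\tag{A.1}$$

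This holds at $k=0$. At $k=n$ it proves the lemma.

Suppose the construction is complete at time $k-1$. If counter $j$ is assigned to $i\in V_{k-1}$, put $I_{jk}=i$ and $e_{jk}=\operatorname{sgn}(x_{k-1,i})\operatorname{sgn}(N_{j,k-1})$. For an unassigned counter, put $I_{jk}=1$ and $e_{jk}=1$. These choices use only the past.

After step $k$, let

$$C_k=\{i:x_{ki}\ne0,\ x_{ki}x_{k-1,i}\le0\}.$$

Every other coordinate of $x_k$ is zero or has kept its sign. By (P), $V_{k-1}\cup C_k$ repairs $x_k$. Choose a minimal repair $V_k$ inside this set, so that $|V_k|\le m$.

Members of $V_k\setminus C_k$ belong to $V_{k-1}$ and keep their counters. Members of $V_k\cap C_k$ receive distinct counters from those that remain.

If $i\in C_k$, then $|x_{ki}|\le|\xi_{ki}|\le\delta$, so (A.1) holds. If $i\in V_k\setminus C_k$, then $x_{ki}\ne0$ by minimality, so it has the same sign $\tau$ as $x_{k-1,i}$. With $j$ its counter,

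$$|x_{ki}|=|x_{k-1,i}|+\tau\xi_{ki}\le\delta+|N_{j,k-1}|+\tau\xi_{ki}=\delta+\operatorname{sgn}(N_{j,k-1})N_{jk}\le\delta+|N_{jk}|.$$

This completes the induction. ∎

The last lemma is the argument of Stein (1956).

**Lemma A.4.** *Let $X\sim\mathcal N(\theta,I_d)$, let $C$ be a convex cone, and let $A\supseteq C$ be closed and convex. If a test $\psi$ satisfies $\mathbb E_\theta\psi\ge\Pr_\theta(X\notin A)$ for all $\theta\notin C$, then $\psi=1$ almost everywhere outside $A$.*

*Proof.* The complement of $A$ is a countable union of open half-spaces $\{u'x>a\}$. Fix one. Since $u'x\le a$ on the cone $C$, we have $tu\notin C$ for $t>0$. Therefore

$$\mathbb E_0\big[(\psi(X)-\mathbf 1\{X\notin A\})\,e^{t(u'X-a)}\big]\ge0 .$$

The contribution of $\{u'X\le a\}$ is at most one. The remainder tends to $-\infty$ as $t\to\infty$ unless $\psi=1$ almost everywhere on the half-space. ∎

### A.1 Proof of Theorem 2.1

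*Part (i), upper bound.* We have $T_q(X)\le\|X_V\|_q$. Apply Lemma A.2(b) with $g=\mathbf 1\{\|\cdot\|_q>c\}$.

*Lower bounds.* Take a corner $(s,F)$ with $|F|=m$. Set $\mu_i=0$ on $F$ and $\mu_i=Ls_i$ elsewhere, and write $X=\mu+W$ with $W\sim\mathcal N(0,R)$. Letting $L\to\infty$ in Lemma A.1 gives

$$\sup_{\mu\in H}\Pr\nolimits_\mu\{T_q(X)>c\}\ge\Pr\big\{\|((-s_iW_i)^+)_{i\in F}\|_q>c\big\}.$$

For $R=I$, this proves (2.2). The formula for $q=2$ follows by conditioning on the number of positive $Z_j$.

For general $R$ and $q=\infty$, all off-diagonal entries of $R$ are at most $1-\lambda$ in absolute value. The sum of any two of the $-s_iW_i$ thus has variance at most $2(2-\lambda)$. Both exceed $c$ with probability at most $\Phi(-c\sqrt{2/(2-\lambda)})$. The second Bonferroni inequality gives the lower bound in (ii).

*Part (ii), upper bound.* If $\lambda=1$, then $R=I$ and the claim follows from (i). Let $\lambda<1$ and $\mu\in H$. For any $n$, we can write

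$$X=x_0+\xi_1+\dots+\xi_n,\qquad x_0\sim\mathcal N(\mu,\lambda I),\qquad \xi_k\sim\mathcal N\big(0,(R-\lambda I)/n\big),$$

with independent terms. If $\lambda=0$, take $V_0=\emptyset$. Otherwise obtain $V_0$ by applying Lemma A.2 to $x_0/\sqrt\lambda$, independently of the $\xi_k$. This is allowed because $H$ is a cone.

Apply Lemma A.3. Every coordinate of $\xi_k$ has variance $(1-\lambda)/n$, and $(I_{jk},e_{jk})$ depends only on the past. So, given the past, each increment of counter $j$ is $\mathcal N(0,(1-\lambda)/n)$. It follows that

$$N_{jn}\mid(x_0,V_0)\ \sim\ \mathcal N(N_{j0},1-\lambda).$$

Fix $u\in(0,c)$ and let $h(w)=\Pr(|w+\sqrt{1-\lambda}\,Z_2|>u)$, which is nondecreasing on $[0,\infty)$. Lemma A.2(b), applied to a sum of one-dimensional functions, gives

$$\sum_{j=1}^m\Pr(|N_{jn}|>u)=\mathbb E\sum_{j=1}^mh(N_{j0})\le m\,\mathbb E\,h(\sqrt\lambda\,Z_1^+).$$

For $\lambda=0$ this holds with equality. Since $h$ is even,

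$$\mathbb E\,h(\sqrt\lambda\,Z_1^+)=\tfrac12h(0)+\tfrac12\mathbb E\,h(\sqrt\lambda\,Z_1)=\Phi\Big(\frac{-u}{\sqrt{1-\lambda}}\Big)+\Phi(-u).$$

Also $\Pr(\delta>c-u)\le2nK\Phi(-(c-u)\sqrt n)$. Hence

$$\Pr\nolimits_\mu\{T_\infty(X)>c\}\le2nK\Phi\big(-(c-u)\sqrt n\big)+m\Big\{\Phi(-u)+\Phi\Big(\frac{-u}{\sqrt{1-\lambda}}\Big)\Big\}.$$

Let $n\to\infty$ and then $u\uparrow c$. ∎

### A.2 Proof of Proposition 2.1

(i) Let $K=2m$ and $H=\{\mu:\mu_{2j-1}\mu_{2j}\ge0\text{ for all }j\}$. A minimal repair takes one coordinate from each discordant pair, so the repair number is $m$. At $\mu=0$, let $X_{2j-1}=-X_{2j}=Z_j$. Then $T_\infty(X)=\max_{j\le m}|Z_j|$, which gives the claim.

(ii) Let $H=\{\mu:\mu_1\cdots\mu_K\ge0\}$ and $\mu_i=a>0$ for all $i$. Put

$$\pi=\Phi(-c-a),\qquad b=\Phi(c-a)-\pi,\qquad K=\lfloor(1-b)/\pi\rfloor .$$

Take disjoint events $A_0,A_1,\dots,A_K$ with $\Pr(A_0)=b$ and $\Pr(A_i)=\pi$ for $i\ge1$. Draw $X_i$ from $\mathcal N(a,1)$ conditioned to lie below $-c$ on $A_i$, in $[-c,c]$ on $A_0$, and above $c$ otherwise. Each $X_i$ is then $\mathcal N(a,1)$.

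The test rejects on $A_1\cup\dots\cup A_K$. This event has probability at least $1-b-\pi$, which tends to one as $a\to\infty$. ∎

### A.3 Proof of Proposition 2.2

We use the following case of Fan, Grama, and Liu (2013, Theorem 2.1). Let $N$ be a sum of martingale differences bounded in absolute value by $\varepsilon\le1/2$, whose conditional variances sum to one. Then there is an absolute constant $C$ such that, for $0\le u\le1/(2\varepsilon)$,

$$\Pr(|N|>u)\le2\Phi(-u)\,e^{Cu^3\varepsilon}\{1+C(1+u)\varepsilon|\log\varepsilon|\}.\tag{A.2}$$

Put $X_i=\sqrt n\,\bar Y_i/\sigma_i$ and $\varepsilon=B/\sqrt n$. Apply Lemma A.3 with

$$x_{0i}=\sqrt n\,\theta_i/\sigma_i,\qquad \xi_{ki}=(Y_{ki}-\theta_i)/(\sigma_i\sqrt n),\qquad V_0=\emptyset .$$

Then $x_n=X$ and $\delta\le\varepsilon$. Each counter is a martingale whose increments are bounded by $\varepsilon$ and have conditional variance $1/n$. So (A.2) applies to every $N_{jn}$.

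Let $c=\Phi^{-1}(1-\alpha/(2m))$. It is bounded away from zero and satisfies $c^2\le2\log(m/\alpha)$.

By Hoeffding's inequality and a union bound, $\max_i|\hat\sigma_i/\sigma_i-1|=O_P(\sqrt{\log(2K)/n})$, uniformly under Assumption 2. The rate condition therefore provides $\eta_n$ with $c^2\eta_n\to0$ such that this maximum is at most $\eta_n$ with probability tending to one uniformly.

On that event, $T_\infty(\hat X)\le T_\infty(X)/(1-\eta_n)$. Rejection then implies

$$\max_j|N_{jn}|>u:=c(1-\eta_n)-\varepsilon .$$

Since $m\le K$, the rate condition gives $c=o(n^{1/6})$. The correction factors in (A.2) thus tend to one. Also $c(c-u)\to0$, which implies $\Phi(-u)/\Phi(-c)\to1$. The rejection probability is at most $2m\Phi(-c)(1+o(1))+o(1)=\alpha+o(1)$.

With known variances, take $\eta_n=0$. Only $c=o(n^{1/6})$ is then needed. ∎

### A.4 Proof of Theorem 3.1

Let $c_q$ be the critical value of $\varphi_q$. It is positive because $\alpha<1/2$. Each $\varphi_q$ is monotonic, because the repairs of $x$ depend only on its signs.

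**Part (i), $m=1$.** Here $c_\infty=\Phi^{-1}(1-\alpha)$. Suppose a monotonic test rejects at a point $x$ with no zero coordinate and with $T_\infty(x)<c_\infty$. Then $x$ has a minimal repair $V$ that is either empty or equal to $\{i\}$ with $|x_i|<c_\infty$.

Take $\mu=Lx^V\in H$ and let $L\to\infty$. With probability tending to one, every coordinate of $X$ outside $V$ has the same sign as in $x$ and a larger absolute value. By monotonicity, the lower limit of the rejection probability is one in the first case and at least $\Phi(-|x_i|)>\alpha$ in the second.

So, up to a null set, every monotonic level-$\alpha$ test rejects only where $\varphi_\infty$ does.

**Part (i), $m\ge2$.** Suppose a level-$\alpha$ test $\varphi$ is everywhere at least as powerful as both $\varphi_2$ and $\varphi_\infty$. Take a corner $(s,F)$ with $|F|=m$. For $z\in\mathbb R^F$, define

$$\psi_L(z)=\mathbb E\,\varphi(z,\ Ls_{F^c}+Z_{F^c}),$$

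and let $\psi$ be a weak-$*$ subsequential limit in $L^\infty$ as $L\to\infty$.

Let $C=\{\theta\in\mathbb R^F:s_i\theta_i\ge0\text{ for all }i\in F\}$. The point $(\theta,Ls_{F^c})$ lies in $H$ exactly when $\theta\in C$. Hence $\mathbb E_0\psi\le\alpha$. By Lemma A.1, at every $\theta\notin C$ the test $\psi$ is at least as powerful as the tests with rejection regions

$$D_q=\{z:\|((-s_iz_i)^+)_{i\in F}\|_q>c_q\},\qquad q\in\{2,\infty\}.$$

Lemma A.4 gives $\psi=1$ almost everywhere on $D_2\cup D_\infty$.

Each $D_q$ has probability $\alpha$ at $\theta=0$. Since $m\ge2$, we have $c_2>c_\infty$, and so $D_\infty\setminus D_2$ has positive probability. Thus $\mathbb E_0\psi>\alpha$, a contradiction.

**Part (ii), convex $H$.** Let $J$ be the set of coordinates at which all members of $S$ have the same sign $s_i$. Then $H$ is convex exactly when it equals $\{\mu:s_i\mu_i\ge0\text{ for }i\in J\}$.

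In that case $m=|J|$, the acceptance region of $\varphi_q$ is closed and convex, and $\mathbb E_0\varphi_q=\alpha$. By Lemma A.4, any test that is at least as powerful equals one almost everywhere on the rejection region. If it has level $\alpha$, it must vanish almost everywhere on the acceptance region. So $\varphi_q$ is $\alpha$-admissible.

**Part (ii), nonconvex $H$.** Write $c=c_q$. We first show that

$$\Pr\{T_q(Z)\ge c\}<\alpha.\tag{A.3}$$

Run the scan of Lemma A.2 at $\mu=0$, where $E=[K]$ and $X=Z$. It gives $T_q(Z)\le\|Z_V\|_q$ and $\Pr(\|Z_V\|_q\ge c)\le\alpha$.

Coordinates in $J$ are always forced. If no others were ever forced, $S$ would contain every sign pattern outside $J$, and $H$ would be convex. So some possible outcome $(s^*,F)$ has a coordinate $i\in F\setminus J$.

With positive probability this outcome occurs, $s_i^*Z_i<-c$, and $\|Z_{[K]\setminus\{i\}}\|_q<c$. On that event $\|Z_V\|_q>c$. However, $[K]\setminus\{i\}$ is a repair because $i\notin J$, so $T_q(Z)<c$. This proves (A.3).

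By (A.3), there is $d\in(0,c/K)$ with

$$\gamma:=\alpha-\Pr\{T_q(Z)>c-Kd\}>0 .$$

Fix any $\mu\in H$ and use the coupling of Lemma A.2. Let $D=\{|X_i|\le d\text{ for all }i\notin E\}$, which belongs to $\mathcal G$.

If $U$ repairs $Z$, then $U\cup E^c$ repairs $X$. So $T_q(X)\le T_q(Z)+Kd$ on $D$. The rejection probability given $\mathcal G$ is therefore at most $\alpha-\gamma$ on $D$. It is at most $\alpha$ elsewhere, by Lemma A.2(b). Since $\{\|X\|_\infty\le d\}\subseteq D$,

$$\mathbb E_\mu\varphi_q\le\alpha-\gamma\Pr\nolimits_\mu(\|X\|_\infty\le d)\qquad\text{for all }\mu\in H .$$

The cube $\{\|x\|_\infty\le d\}$ lies in the acceptance region. Hence $\varphi_q+\gamma\mathbf 1\{\|X\|_\infty\le d\}$ is a level-$\alpha$ test with strictly greater power everywhere.

**Part (iii).** Let $\Delta(\mu)$ be the power of an unbiased test minus $\alpha$, and suppose $\Delta\not\equiv0$. Put $f(s)=-1$ for $s\in S$ and $f(s)=1$ otherwise. The function $\Delta$ is real analytic, and $f(s)\Delta\ge0$ on the interior of $O_s$.

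Let $a_i\ge0$ be the smallest integer for which $\partial^{a_i}\Delta/\partial\mu_i^{a_i}$ does not vanish identically on $\{\mu_i=0\}$. By analyticity, this derivative is nonzero at some relative interior point of every orthant facet in that hyperplane. At such a point, $\Delta$ changes sign across the facet exactly when $a_i$ is odd.

Reversing $s_i$ therefore always multiplies $f(s)$ by $(-1)^{a_i}$. So $f(s)=\pm\prod_{i:\,a_i\text{ odd}}s_i$, and $H$ has the stated form.

Conversely, for such $H$, the randomized test $\alpha(1-\kappa\prod_{i\in J}\operatorname{sgn}X_i)$ has power $\alpha(1-\kappa\prod_{i\in J}(2\Phi(\mu_i)-1))$. It is unbiased and its power is not constant. ∎

### A.5 Proof of Proposition 4.1

(i) For $\lambda=0$, the proof of (2.3) uses only Lemma A.3, which holds for generalized sign hypotheses.

(ii) Let $H$ be the intersection of the true hypotheses, assuming there is at least one. It contains $\mu$ and satisfies (P). It is rejected whenever a true $H_l$ is, because $H\subseteq H_l$.

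Let $V$ be a minimal repair of $x$ for $H$. For each true $H_l$, choose a minimal repair $V_l\subseteq V$ for $H_l$. This is empty if $x\in H_l$. By (P), $\bigcup_lV_l$ is a repair for $H$, so it equals $V$. Thus $m(H)\le M$, and (i) applies. ∎

## Appendix B. Repair Numbers

The proof of Lemma A.1 shows that $m$ is attained at a point $x$ with no zero coordinates. So $K-m$ is the smallest size of a maximal set of observed signs that is compatible with the null.

*Rows 1 and 3.* In row 1, any $r$ signs are compatible. If all signs are negative, no larger set is. In row 3, any single coordinate is a repair.

*Row 2.* Any $r+1$ signs are compatible. If the first $r+2$ signs alternate and all later ones equal the last of these, then the first $r+1$ form a maximal compatible set.

*Rows 4 and 5.* Adding an edge between two components of a compatible set preserves compatibility. So a maximal set is connected and spanning, and has at least $p-1$ edges. In row 4, equality is attained with positive signs on a spanning tree and negative signs elsewhere. In row 5, it is attained when $i$ beats $i+1$ for each $i$, and $j$ beats $i$ whenever $j>i+1$.

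*Row 6.* If the observed margins contain a cycle, no repair is needed. Otherwise they form a ranking. Reversing one pair that is not adjacent in the ranking creates a cycle, and so does reversing two adjacent pairs that share an option. Reversing any collection of disjoint adjacent pairs does not. Minimal repairs therefore have one or two elements, and both sizes occur.
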